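\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title{Sharp selectors and optimal gaps for Riesz sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range of the selector theorem of Bownik and Londner. Suppose that a Bessel sequence with bound $1$ and squared norms at least $\eps$ is split into groups of $r$ vectors. A Riesz sequence with one vector from each group is guaranteed precisely when $\eps>(2r-1)/r^2$, and we determine the best lower Riesz bound. For exponentials one can do better. Every set $\cS\subset\RR/\ZZ$ of positive measure admits a Riesz sequence $\{e^{2\pi i\lambda x}\}_{\lambda\in\Lambda}$, $\Lambda\subset\ZZ$, with gaps at most $\lfloor 1/|\cS|\rfloor+1$. This is the smallest possible value for every $\cS$, except for the sets that tile the torus by a finite subgroup, for which the smallest value is $1/|\cS|$.
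\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\HH$ is a separable complex Hilbert space, index sets are at most countable, and $[r]=\{1,\ldots,r\}$.

\begin{defn}
A family $\{u_i\}_{i\in I}\subset\HH$ is a \emph{Riesz sequence} with bounds $0<A\le B$ if
\[
A\sum_{i\in I}|a_i|^2\le\Big\Vert\sum_{i\in I}a_iu_i\Big\Vert^2\le B\sum_{i\in I}|a_i|^2
\]
for all finitely supported $\{a_i\}_{i\in I}$. When only the second inequality is required, it is a \emph{Bessel sequence} with bound $B$.
\end{defn}

\begin{defn}
Given disjoint sets $J_k\subset I$, a \emph{selector} is a set $J\subset\bigcup_kJ_k$ that has exactly one element in each $J_k$. A set $\Lambda=\{\ldots<\lambda_{-1}<\lambda_0<\lambda_1<\ldots\}\subset\ZZ$ is \emph{syndetic} if its \emph{gap} $\gamma(\Lambda)=\sup_n(\lambda_{n+1}-\lambda_n)$ is finite.
\end{defn}

Our main example is the system $E(\Lambda)=\{e^{2\pi i\lambda\cdot x}\}_{\lambda\in\Lambda}$ in $L^2(\cS)$, where $\Lambda\subset\ZZ^d$ and $\cS$ is a measurable subset of $\TT^d=\RR^d/\ZZ^d$. Lebesgue measure is normalized by $|\TT^d|=1$. The basic obstruction to the Riesz property is Landau's bound on the upper Beurling density $D^+$; see \cite{NO} for general measurable sets.

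\begin{thm}[\cite{Lan}]\label{landau}
If $E(\Lambda)$ is a Riesz sequence in $L^2(\cS)$, then $D^+(\Lambda)\le|\cS|$.
\end{thm}

In dimension one this forces $\gamma(\Lambda)\ge1/|\cS|$. Bourgain and Tzafriri \cite{BT} found Riesz sequences of asymptotic density comparable to $|\cS|$. Lawton \cite{Law} showed that the existence of syndetic ones is equivalent to the Feichtinger conjecture for exponentials, which became a theorem when Marcus, Spielman and Srivastava \cite{MSS} solved the Kadison--Singer problem. Bownik and Londner then obtained the correct order of the gap from the following selector theorem.

\begin{thm}[\cite{BL}]\label{BLthm}
There is an absolute constant $C$ with the following property. If $\{u_i\}_{i\in I}$ is a Bessel sequence with bound $1$ and $\norm{u_i}^2\ge\eps>0$ for all $i$, then any disjoint sets $J_k\subset I$ of size at least $r=\lceil C/\eps\rceil$ have a selector $J$ for which $\{u_i\}_{i\in J}$ is a Riesz sequence. For $\eps>3/4$ one can take $r=2$.
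\end{thm}

They deduced that every $\cS\subset\TT$ of positive measure has a Riesz sequence $E(\Lambda)$ with $\gamma(\Lambda)\le C/|\cS|$, and with $\gamma(\Lambda)\le3$ if $|\cS|>3/4$. For $\cS\subset\TT^d$ they bounded the gaps along all lines parallel to the axes by $Cd/|\cS|$. For open $\cS\subset\TT$ they also used quasicrystals to obtain sets $\Lambda$ with only two gap lengths, and sets whose complement is $c/|\TT\setminus\cS|$-separated.

Bownik \cite{Bow} extended the last result to measurable sets. He also proved selector theorems for several Bessel sequences at once and with nearly tight bounds. These results involve unspecified absolute constants. Chen and Liu \cite{CL} gave explicit bounds for selections of prescribed sizes; when one vector is taken from each group of $r$ linearly independent vectors, they require $r\eps>2\sqrt r-1$. Riesz sequences whose lower Beurling density is arbitrarily close to $|\cS|$ are also known to exist, see Bownik and van Velthoven \cite{BV} and the references there. However, density does not determine the size of the largest gap.

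Thus two questions remain.

\emph{For which pairs $(r,\eps)$ does the conclusion of Theorem \ref{BLthm} hold? What is the smallest gap of an exponential Riesz sequence on a given set $\cS$?}

We answer both. One ingredient is a refinement of the main theorem of \cite{MSS} due to Xu, Xu and Zhu, which we state for random vectors. The case of two-valued vectors goes back to Bownik, Casazza, Marcus and Speegle \cite{BCMS}, and the corresponding bound for partitions to Ravichandran and Leake \cite{RL}.

\begin{thm}[\cite{XXZ}]\label{XXZ}
Let $r\ge2$ and $0<\rho\le(r-1)^2/r$. Let $\xi_1,\ldots,\xi_n$ be independent, finitely supported random vectors in a finite dimensional Hilbert space. Suppose that $\sum_k\EE[\xi_k\xi_k^*]=\bI$, and that each $\EE[\xi_k\xi_k^*]$ has rank at most $r$ and trace at most $\rho$. Then, with positive probability,
\[
\Big\Vert\sum_k\xi_k\xi_k^*\Big\Vert\le\Big(\sqrt{1-\frac{\rho}{r-1}}+\sqrt\rho\Big)^2 .
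\]
\end{thm}

Here $\bI$ is the identity operator. It suffices to assume $\sum_k\EE[\xi_k\xi_k^*]\le\bI$, since equality can be restored by adding short deterministic vectors.

\section{Results}\label{S2}

For an integer $r\ge2$ and $0<\eps<1$ put
\[
\eps_r=\frac{2r-1}{r^2},\qquad
c(r,\eps)=\begin{cases}
\Big(\sqrt{\eps-\dfrac1r}-\sqrt{\dfrac{1-\eps}{r-1}}\,\Big)^2&\text{if }\eps>\eps_r,\\[2mm]
0&\text{if }\eps\le\eps_r.
\end{cases}
\]
Our first result says that $c(r,\eps)$ is the best lower Riesz bound in the selector problem, for all values of the parameters.

\begin{thm}\label{A}
Let $r\ge2$ and $0<\eps<1$.
\begin{enumerate}
\item[(i)] Suppose that $\eps>\eps_r$. If $\{u_i\}_{i\in I}$ is a Bessel sequence with bound $1$ and $\norm{u_i}^2\ge\eps$ for all $i$, then any disjoint sets $J_k\subset I$ with $\#J_k\ge r$ have a selector $J$ such that $\{u_i\}_{i\in J}$ is a Riesz sequence with lower bound $c(r,\eps)$.
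\item[(ii)] There are a Bessel sequence $\{u_i\}_{i\in I}$ with bound $1$ and $\norm{u_i}^2=\eps$ for all $i$, and a partition of $I$ into sets of size $r$, such that no selector gives a lower Riesz bound larger than $c(r,\eps)$. In particular, if $\eps\le\eps_r$, then no selector gives a Riesz sequence.
\end{enumerate}
\end{thm}

Part (i) follows quickly from Theorem \ref{XXZ}. The new content is part (ii), which rests on a construction along a tree. A dimension count only shows that $r\ge1/\eps$ is necessary, and the true threshold is almost twice as large. Indeed, solving the inequality $\eps>\eps_r$ for $r$ gives the following.

\begin{cor}
For $0<\eps<1$ and $r\ge2$, the conclusion of Theorem \ref{BLthm} holds if and only if
\[
r>\frac{1+\sqrt{1-\eps}}{\eps}.
\]
Hence the best constant in that theorem is $C=2$, and the condition $\eps>3/4$ for $r=2$ cannot be weakened even to $\eps\ge3/4$.
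\end{cor}

Selecting from blocks of $r$ consecutive integers produces gaps up to $2r-1$. So Theorem \ref{A} yields exponential Riesz sequences with gap about $4/|\cS|$, four times Landau's bound. Our second result removes this factor by a different method.

\begin{thm}\label{B}
Let $\cS\subset\TT$ be measurable and let $0<\alpha<|\cS|$. Then there is $\Lambda\subset\ZZ$ such that $E(\Lambda)$ is a Riesz sequence in $L^2(\cS)$ and
\begin{equation}\label{balanced}
\alpha n-1<\#(\Lambda\cap J)<|\cS|\,n+1
\end{equation}
for every $n\in\NN$ and every set $J$ of $n$ consecutive integers.
\end{thm}

This determines the smallest gap for each individual set. We say that $\cS$ is an \emph{$m$-tile} if $\sum_{j=0}^{m-1}\mathbf 1_{\cS}(x+j/m)=1$ for a.e.\ $x$. In this case $|\cS|=1/m$.

\begin{cor}\label{gap}
Let $\cS\subset\TT$ have positive measure and let $m=\lfloor1/|\cS|\rfloor$. The minimum of $\gamma(\Lambda)$ over all syndetic $\Lambda\subset\ZZ$ for which $E(\Lambda)$ is a Riesz sequence in $L^2(\cS)$ equals $m$ if $\cS$ is an $m$-tile, and equals $m+1$ otherwise. It is attained by a set in which consecutive elements differ by $m$ or $m+1$.
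\end{cor}

\begin{proof}
Apply Theorem \ref{B} with $\alpha=1/(m+1)$. By \eqref{balanced}, any $m+1$ consecutive integers contain a point of $\Lambda$, and any $m$ consecutive integers contain at most one. So consecutive elements of $\Lambda$ differ by $m$ or $m+1$.

Put $w(x)=\sum_{j=0}^{m-1}\mathbf 1_{\cS}(x+j/m)$. For $1/m$-periodic $f$ we have $\int_{\cS}|f|^2=\frac1m\int_{\TT}|f|^2w$. Since $w$ is integer valued, $E(m\ZZ)$ is a Riesz sequence in $L^2(\cS)$ if and only if $w\ge1$ a.e. As $\int w=m|\cS|\le1$, this happens exactly when $\cS$ is an $m$-tile.

Finally, suppose that $E(\Lambda)$ is a Riesz sequence and $\gamma(\Lambda)\le m$. Theorem \ref{landau} gives $1/\gamma(\Lambda)\le D^+(\Lambda)\le|\cS|\le1/m$, so $\gamma(\Lambda)=m$ and $D^+(\Lambda)=1/m$. Hence $\Lambda$ contains arbitrarily long progressions with step $m$, as otherwise a fixed proportion of its gaps would be smaller than $m$. Riesz bounds do not change under translation of the frequencies, so $E(m\ZZ)$ is a Riesz sequence. Thus $\cS$ is an $m$-tile.
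\end{proof}

For instance, gap $2$ is available as soon as $|\cS|>1/2$, and gap $3$ as soon as $|\cS|>1/3$. For sets of large measure we obtain the sharp constant in Bownik's solution \cite{Bow} of \cite[Open problem 2]{BL}.

\begin{cor}
Let $m\ge2$ be an integer and let $\cS\subset\TT$ be measurable. If $|\TT\setminus\cS|<1/m$, then there is a Riesz sequence $E(\Lambda)$ in $L^2(\cS)$ such that distinct points of $\ZZ\setminus\Lambda$ are at distance at least $m$. If $|\TT\setminus\cS|>1/m$, then there is none.
\end{cor}

\begin{proof}
With $\alpha=1-1/m$, inequality \eqref{balanced} shows that $\Lambda$ misses at most one of any $m$ consecutive integers. Conversely, such a set has density at least $1-1/m$, and Theorem \ref{landau} applies.
\end{proof}

The method also works in higher dimensions and for partitions.

\begin{thm}\label{C}
Let $\cS\subset\TT^d$ be measurable and let $m$ be an integer with $m|\cS|>1$.
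\begin{enumerate}
\item[(i)] There is $\Lambda\subset\ZZ^d$ such that $E(\Lambda)$ is a Riesz sequence in $L^2(\cS)$ and $\Lambda$ meets every set of $m$ consecutive lattice points on a line parallel to a coordinate axis.
\item[(ii)] There is a partition $\ZZ^d=\Lambda_1\cup\ldots\cup\Lambda_m$ such that every $E(\Lambda_j)$ is a Riesz sequence in $L^2(\cS)$.
\end{enumerate}
\end{thm}

Part (i) replaces the bound $Cd/|\cS|$ of \cite{BL} by $\lfloor1/|\cS|\rfloor+1$ in every dimension. Part (ii) does the same for the bound $C/|\cS|$ of \cite{BCMS} in the Feichtinger conjecture for exponentials; the estimate of \cite{RL} would require $m|\cS|>2-1/m$. By Theorem \ref{landau}, both parts fail whenever $m|\cS|<1$.

\begin{rem*}
The lower Riesz bounds that we obtain in Theorems \ref{B} and \ref{C} depend on the set $\cS$, whereas those coming from Theorems \ref{BLthm} and \ref{A} depend only on its measure. The set $\Lambda$ itself must depend on $\cS$, by a theorem of Olevskii and Ulanovskii \cite{OU}.
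\end{rem*}

Theorem \ref{A} is proved in Section \ref{S3}. In Section \ref{S4} we show how a Bessel sequence of almost unit vectors can be turned into a Riesz sequence by sparse exchanges. In Section \ref{S5} we apply this to periodic sets of frequencies and prove Theorems \ref{B} and \ref{C}.

\section{The sharp selector bound -- general case}\label{S3}

We write $\delta_i$ for standard basis vectors and $G_J$ for the principal submatrix of $G$ indexed by $J$. As in \cite{BCMS,BL}, lower Riesz bounds are converted into Bessel bounds by means of Naimark's complement. The following form does not require a Parseval frame.

\begin{lem}\label{naimark}
Let $\{u_i\}_{i\in I}$ be a finite Bessel sequence with bound $1$ and Gram matrix $G$, and put $v_i=(\bI-G)^{1/2}\delta_i$. Then $\sum_iv_iv_i^*\le\bI$ and $\norm{v_i}^2=1-\norm{u_i}^2$. For $0<c\le1$, a subfamily $\{u_i\}_{i\in J}$ has lower Riesz bound $c$ if and only if $\sum_{i\in J}v_iv_i^*\le(1-c)\bI$.
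\end{lem}

\begin{proof}
We have $0\le G\le\bI$. The Gram matrix of $\{v_i\}_{i\in J}$ is $\bI-G_J$, and it has the same norm as $\sum_{i\in J}v_iv_i^*$.
\end{proof}

Suppose that $\eps_r\le\eps<1$ and put $b=(r\eps-1)/(r-1)$. Then $1/r\le b<1$ and $(r-1)(1-b)=r(1-\eps)$. Expanding the squares gives
\begin{equation}\label{identity}
c(r,\eps)=\frac1r\Big(\sqrt{(r-1)b}-\sqrt{1-b}\Big)^2=1-\frac1r\Big(\sqrt b+\sqrt{(r-1)(1-b)}\Big)^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}(i)]
We may assume that $\#J_k=r$ for all $k$ and that $I=\bigcup_kJ_k$. Suppose first that $I$ is finite, and let $v_i$ be as in Lemma \ref{naimark}. Choose $i(k)\in J_k$ uniformly and independently, and put $\xi_k=\sqrt r\,v_{i(k)}$. The matrices $\EE[\xi_k\xi_k^*]=\sum_{i\in J_k}v_iv_i^*$ have sum at most $\bI$, rank at most $r$, and trace at most
\[
\rho=r(1-\eps)=(r-1)(1-b)\le(r-1)^2/r .
\]
By Theorem \ref{XXZ} and \eqref{identity}, some selector $J$ satisfies $\Vert\sum_{i\in J}v_iv_i^*\Vert\le1-c(r,\eps)$, and Lemma \ref{naimark} gives the claim.

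If there are infinitely many sets $J_k$, take such a selector for the first $n$ of them. Then pass to a subsequence along which the choice in each $J_k$ is eventually constant. The limit selector has the same lower Riesz bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
We may assume that $\eps\ge\eps_r$, since for smaller $\eps$ we can multiply the example for $\eps_r$ by $\sqrt{\eps/\eps_r}$. Let $N$ be so large that
\[
b_N=\frac{r\eps-1}{r-1-1/N}\in(0,1).
\]
Put $K=\ZZ\times\{0,1,2,\ldots\}$. For $k=(l,j)\in K$ and $m\in[r-1]$ define
\[
C(k,m)=\big\{\big(l+1,\ ((r-1)j+m-1)N+s\big):0\le s<N\big\}.
\]
These sets have $N$ elements each and form a partition of $K$. We think of $C(k,m)$ as the children of $k$ of type $m$.

Let $I=K\times[r]$ and $J_k=\{k\}\times[r]$. With $\omega=e^{2\pi \mathrm{i}/r}$, the vectors
\[
f_{k,m}=\frac1{\sqrt r}\sum_{i=1}^r\omega^{im}\delta_{(k,i)},\qquad k\in K,\quad0\le m\le r-1,
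\]
form an orthonormal basis of $\ell^2(I)$. Define
\[
\zeta_{k,m}=\sqrt{1-b_N}\,f_{k,m}+\sqrt{\frac{b_N}N}\sum_{k'\in C(k,m)}f_{k',0},\qquad k\in K,\quad m\in[r-1].
\]
Each basis vector occurs in exactly one of these sums, so the $\zeta_{k,m}$ are orthonormal. Let $Q$ be the orthogonal projection onto their closed span, and put $u_{(k,i)}=(\bI-Q)\delta_{(k,i)}$. This is a Bessel sequence with bound $1$. The vector $\delta_{(k,i)}$ is orthogonal to all the $\zeta$'s except $\zeta_{k,1},\ldots,\zeta_{k,r-1}$ and the one that involves $f_{k,0}$. Therefore
\[
\norm{u_{(k,i)}}^2=1-\frac{(r-1)(1-b_N)}r-\frac{b_N}{rN}=\eps .
\]

Now let $J=\{(k,i(k)):k\in K\}$ be any selector. Put $K_0=\{(0,0)\}$, and let $K_{l+1}$ be the set of all children of the elements of $K_l$. Define coefficients by $a_{(0,0)}=1$ and
\[
a_{k'}=\frac{\omega^{-i(k)m}}{\sqrt{(r-1)N}}\,a_k\qquad\text{for }k\in K_l,\ k'\in C(k,m).
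\]
Then $\sum_{k\in K_l}|a_k|^2=1$ for every $l$. The vector
\[
g=\sum_{l=0}^n\sum_{k\in K_l}a_k\delta_{(k,i(k))}
\]
is supported on $J$, and $\norm g^2=n+1$. For $k\in K_l$ with $l<n$ we have
\[
\langle g,\zeta_{k,m}\rangle=\frac{a_k\,\omega^{-i(k)m}}{\sqrt r}\Big(\sqrt{1-b_N}+\sqrt{\frac{b_N}{r-1}}\Big).
\]
Summing the squared moduli over these $k$ and over $m\in[r-1]$ gives
\begin{equation}\label{Qg}
\frac{\norm{Qg}^2}{\norm g^2}\ge\frac n{n+1}\cdot\frac1r\Big(\sqrt{b_N}+\sqrt{(r-1)(1-b_N)}\Big)^2 .
\end{equation}
The linear combination of the selected vectors with coefficients $g$ is $(\bI-Q)g$, and its squared norm is $\norm g^2-\norm{Qg}^2$. Letting $n\to\infty$, we see that no selector gives a lower Riesz bound larger than
\[
c_N=1-\frac1r\Big(\sqrt{b_N}+\sqrt{(r-1)(1-b_N)}\Big)^2 .
\]
Since $b_N\to b$, identity \eqref{identity} shows that $c_N\to c(r,\eps)$. The orthogonal direct sum of these systems over all large $N$ is the required example.
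\end{proof}

\begin{rem*}
Inequality \eqref{Qg} involves the same finite set $K_0\cup\ldots\cup K_n$ for all selectors. Consider the random vectors $\sqrt r\,Q\delta_{(k,i)}$, where $k$ runs over this set and $i\in[r]$ is uniform, completed by short deterministic vectors. They show that the bound in Theorem \ref{XXZ} is optimal for every $r$ and $\rho$. In particular, the bound $1+2\sqrt{\rho(1-\rho)}$ of \cite{BCMS} for vectors taking at most two values is optimal.
\end{rem*}

\section{Sparse exchanges}\label{S4}

In \cite{Bow,BV}, a Bessel sequence with bound $1$ and norms close to $1$ is made into a Riesz sequence by deleting a sparse subfamily. For exponentials, a deletion merges two gaps. We therefore need to replace each deleted vector by a prescribed group of new vectors, which may be short. The next theorem allows this.

\begin{thm}\label{exchange}
For every $\beta\in(0,1)$ and $D\in\NN$ there are $\theta\in(0,1/2)$ and $c>0$ with the following property. Let $Y_i$, $i\in I$, be sets with $\#Y_i\le D$. Suppose that $\{u_i\}_{i\in I}\cup\{w_{i,y}\}_{i\in I,\,y\in Y_i}$ is a Bessel sequence with bound $1$ such that, for every $i\in I$,
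\begin{enumerate}
\item[(a)] $\norm{u_i}^2\ge1-\theta$;
\item[(b)] the Gram matrix of $\{w_{i,y}\}_{y\in Y_i}$ is $\beta\bI$.
\end{enumerate}
Then every graph on $I$ with degrees at most $D$ has an independent set $X$ such that
\[
\{u_i\}_{i\in I\setminus X}\cup\{w_{i,y}\}_{i\in X,\,y\in Y_i}
\]
is a Riesz sequence with lower bound $c$.
\end{thm}

We use two facts from \cite[Sections 3--5]{MSS}. Let $\xi_1,\ldots,\xi_n$ be independent, finitely supported random vectors in a finite dimensional space, and put $A_k=\EE[\xi_k\xi_k^*]$. A point $z\in\RR^n$ is \emph{above the roots} of a real polynomial $p$ if $p>0$ on $z+[0,\infty)^n$. At such points we write $\Phi_p^k=\partial_kp/p$.

\begin{enumerate}
\item[(F1)] For $x>0$, the polynomial $p_x(z)=\det(x\bI+\sum_kz_kA_k)$ is real stable. The polynomial $\mu(x)=\prod_k(1-\partial_k)p_x(z)|_{z=0}$ has only real roots, and with positive probability $\Vert\sum_k\xi_k\xi_k^*\Vert$ is at most its largest root.
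\item[(F2)] Suppose that $p$ is real stable, $z$ is above its roots, $t>1$, and $\Phi^k_p(z)\le1-1/t$. Then $\tilde p=(1-\partial_k)p$ is real stable, $z+t\delta_k$ is above its roots, and $\Phi^j_{\tilde p}(z+t\delta_k)\le\Phi^j_p(z)$ for all $j$.
\end{enumerate}

The following lemma is the argument of \cite{MSS} without the normalization $\sum_kA_k=\bI$.

\begin{lem}\label{aniso}
Let $B$ be positive definite and let $t>1$. If $\tr(B^{-1}A_k)\le1-1/t$ for all $k$, then with positive probability
\[
\sum_k\xi_k\xi_k^*\le B+t\sum_kA_k .
\]
\end{lem}

\begin{proof}
Conjugating by $(B+t\sum_kA_k)^{-1/2}$ leaves the traces unchanged, so we may assume that $B+t\sum_kA_k=\bI$. Let $x\ge1$. Since $x\bI-t\sum_kA_k\ge B$, the point $z=(-t,\ldots,-t)$ is above the roots of $p_x$, and
\[
\Phi^k_{p_x}(z)=\tr\Big(\big(x\bI-t\sum_jA_j\big)^{-1}A_k\Big)\le1-1/t .
\]
Applying (F2) for $k=1,\ldots,n$ in turn moves $z$ to the origin and gives $\mu(x)>0$. Thus the roots of $\mu$ are less than $1$, and (F1) completes the proof.
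\end{proof}

Next we find a set on which several matrices with zero diagonal become small, as in the multi-paving theorem \cite{RS}, and whose removal lowers the Bessel bound of a given family of short vectors.

\begin{lem}\label{paving}
Let $0<\eta\le1/4$, $n\in\NN$ and $\kappa=(\eta^2/2)^n$. Let $I$ be finite, and let $H_1,\ldots,H_n$ be Hermitian $I\times I$ matrices with zero diagonal and norm at most $1$. Suppose that $\sum_{i\in I}v_iv_i^*\le\bI$ and $\norm{v_i}^2\le\eta^2\kappa$ for all $i$. Then there is $X\subset I$ such that
\[
(H_j)_X\le8\eta\bI\quad\text{for all }j\in[n],\qquad\sum_{i\notin X}v_iv_i^*\le(1-\kappa)\bI .
\]
\end{lem}

\begin{proof}
First let $n=1$, so that $\norm{v_i}^2\le\eta^4/2$. Put $G=(\bI+H_1)/2$ and $g_i=G^{1/2}\delta_i$. Then $\norm{g_i}^2=1/2$ and $\sum_ig_ig_i^*\le\bI$. Include each $i$ in $X$ independently with probability $\eta$. Let $\xi_i=g_i\oplus0$ if $i\in X$, and $\xi_i=0\oplus v_i$ otherwise. Then $\sum_iA_i\le\eta\bI\oplus(1-\eta)\bI$. Take
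\[
B=\frac1{2-4\eta}\bI\oplus\frac{\eta^2}2\bI,\qquad t=\frac1{1-\eta+\eta^2}\in(1,2).
\]
We have $\tr(B^{-1}A_i)\le\eta(1-2\eta)+\eta^2=1-1/t$. By Lemma \ref{aniso}, some $X$ satisfies
\begin{align*}
\norm{G_X}=\Big\Vert\sum_{i\in X}g_ig_i^*\Big\Vert&\le\frac1{2-4\eta}+t\eta\le\frac12+4\eta,\\
\Big\Vert\sum_{i\notin X}v_iv_i^*\Big\Vert&\le\frac{\eta^2}2+t(1-\eta)=\frac{\eta^2}2+1-t\eta^2\le1-\frac{\eta^2}2 .
\end{align*}
Since $H_1=2G-\bI$, this proves the case $n=1$.

For $n>1$, let $X'$ be the set given by induction for $H_1,\ldots,H_{n-1}$. Put $R=\sum_{i\notin X'}v_iv_i^*$, so that $\bI-R\ge(\eta^2/2)^{n-1}\bI$. The vectors $(\bI-R)^{-1/2}v_i$, $i\in X'$, have Bessel bound $1$ and squared norms at most $\eta^4/2$. Apply the case $n=1$ to these vectors and to $(H_n)_{X'}$. We obtain $X\subset X'$ with $(H_n)_X\le8\eta\bI$ and
\[
\sum_{i\notin X}v_iv_i^*\le R+\Big(1-\frac{\eta^2}2\Big)(\bI-R)=\bI-\frac{\eta^2}2(\bI-R)\le(1-\kappa)\bI .
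\]
The bounds for $H_1,\ldots,H_{n-1}$ pass from $X'$ to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exchange}]
Set
\[
\eta=\frac\beta{32D},\qquad n=4D^2+1,\qquad\kappa=(\eta^2/2)^n,\qquad c=\frac{\kappa\beta}4,\qquad\theta=\eta^2\kappa c .
\]
It suffices to treat finite $I$. Indeed, we can exhaust $I$ by finite sets and pass to a subsequence along which the indicators of the sets $X$ converge pointwise. We may also assume that $Y_i=[D]$ for all $i$, by enlarging $\HH$ and adding vectors of norm $\sqrt\beta$, each orthogonal to all the other vectors.

Let $v_i$ and $z_{i,y}$ be the vectors that Lemma \ref{naimark}, applied to the whole system, associates with $u_i$ and $w_{i,y}$. Put $P=\sum_iv_iv_i^*$ and $\tilde v_i=(P+c\bI)^{-1/2}v_i$. Then $\sum_i\tilde v_i\tilde v_i^*\le\bI$, and $\norm{\tilde v_i}^2\le\theta/c=\eta^2\kappa$ by (a).

Let $\Gamma$ be the Gram matrix of all the vectors $w_{i,y}$. Write $\Gamma-\beta\bI$ as a $D\times D$ array of $I\times I$ blocks $\Gamma^{y,y'}$. Each block has norm at most $1$, and it has zero diagonal by (b). Hence it equals $H+\mathrm{i}H'$, where $H$ and $H'$ are Hermitian contractions with zero diagonal. We apply Lemma \ref{paving} to the vectors $\tilde v_i$ and to the following $n$ matrices: the $4D^2$ matrices $\pm H,\pm H'$, and the adjacency matrix of the graph divided by $D$. Let $X$ be the resulting set.

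An edge inside $X$ would give the last matrix, restricted to $X$, an eigenvalue at least $1/D>8\eta$. So $X$ is independent. Moreover, $\Vert(\Gamma^{y,y'})_X\Vert\le16\eta$ for all $y,y'$. Thus the Gram matrix of $\{w_{i,y}\}_{i\in X,\,y\in[D]}$ differs from $\beta\bI$ by at most $16\eta D=\beta/2$ in norm. By Lemma \ref{naimark}, the operator $P'=\sum_{i\in X}\sum_yz_{i,y}z_{i,y}^*$ satisfies both $P'\le(1-\beta/2)\bI$ and $P'\le\bI-P$. A convex combination of these bounds gives
\[
P'\le\kappa(1-\beta/2)\bI+(1-\kappa)(\bI-P)=(1-2c)\bI-(1-\kappa)P .
\]
On the other hand, the conclusion of Lemma \ref{paving} for the vectors $\tilde v_i$ gives
\[
\sum_{i\notin X}v_iv_i^*\le(1-\kappa)(P+c\bI)\le(1-\kappa)P+c\bI .
\]
Adding these inequalities, we get $P'+\sum_{i\notin X}v_iv_i^*\le(1-c)\bI$. Lemma \ref{naimark} finishes the proof.
\end{proof}

\section{Measurable sets}\label{S5}

\subsection{Periodic sets of frequencies}

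We show that a periodic set of subcritical density and large prime period becomes a Riesz sequence after sparse local changes. The form of the changes can be prescribed in advance. Primality enters through Chebotarev's theorem, see \cite{Tao}: \emph{if $q$ is prime, then every square submatrix of $(e^{2\pi ijk/q})_{j,k=0}^{q-1}$ is invertible.}

To cover partitions as well, we allow $r$ colors. Let $\mathcal I=\ZZ^d\times[r]$. The group $\ZZ^d$ acts on $\mathcal I$ by translation in the first component, and the distance between $(n,j)$ and $(n',j')$ means $|n-n'|_\infty$. For $\nu=(n,j)$ put
\[
e_\nu(x)=\mathbf 1_{\cS}(x)e^{2\pi in\cdot x}\delta_j\in L^2(\TT^d;\CC^r).
\]
For a prime $q$ and $h\in\ZZ^d$ let $L(q,h)=\{n\in\ZZ^d:h\cdot n\equiv0\pmod q\}$.

\begin{thm}\label{periodic}
Let $\cS\subset\TT^d$ be measurable, $0<s<|\cS|$, and $r,W\in\NN$. There is $\ell\in\NN$ with the following property. Suppose that:
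\begin{enumerate}
\item[(a)] $L=L(q,h)$ has no nonzero element $n$ with $|n|_\infty\le\ell$;
\item[(b)] $\Lambda_0\subset\mathcal I$ is a union of $L$-orbits, at most $sq$ of each color;
\item[(c)] for each $\lambda\in\Lambda_0$ we are given a set $Y_\lambda\subset\mathcal I\setminus\Lambda_0$ of points within distance $W$ of $\lambda$, and $Y_{\lambda+n}=Y_\lambda+n$ for $n\in L$.
\end{enumerate}
Then there is $X\subset\Lambda_0$, with distinct points at distance greater than $2W$, such that $\{e_\nu\}_{\nu\in\Lambda}$ is a Riesz sequence for
\[
\Lambda=(\Lambda_0\setminus X)\cup\bigcup_{\lambda\in X}Y_\lambda .
\]
\end{thm}

The exponentials do not have norm close to $1$, so Theorem \ref{exchange} does not apply to them directly. We first rescale them by minimizing a logarithmic determinant. This device is familiar from the radial isotropic position \cite{Bar,For} and from the theory of Brascamp--Lieb inequalities \cite{BCCT}.

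\begin{proof}
\emph{Step 1: the constants.} Fix $s'\in(s,|\cS|)$ and put
\[
D=r(4W+1)^d,\qquad M=D+\Big\lceil\frac{2rD}{s'-s}\Big\rceil,\qquad\beta=\frac1{2M}.
\]
Thus $D$ is the number of points of $\mathcal I$ within distance $2W$ of a given point. Let $\theta$ and $c$ be given by Theorem \ref{exchange} for $\beta$ and $D$. Choose $\ell\ge\max\{2W,D/(s'-s)\}$ so that
\begin{equation}\label{tail}
\sum_{|n|_\infty>\ell}|\widehat{\mathbf 1_{\cS}}(n)|^2<\theta\,(|\cS|-s')^2 .
\end{equation}
Assume (a)--(c). Since $q\delta_1\in L$, we have $q>\ell$.

\emph{Step 2: fibers.} Put $N(x)=\sum_{k=0}^{q-1}\mathbf 1_{\cS}(x+kh/q)$. The Fourier series of $N/q$ is $\sum_{n\in L}\widehat{\mathbf 1_{\cS}}(n)e^{2\pi in\cdot x}$. By (a), \eqref{tail} and Chebyshev's inequality, the set $\Omega=\{x\in\TT^d:N(x)\ge s'q\}$ satisfies
\begin{equation}\label{omega}
|\Omega|>1-\theta>1/2 .
\end{equation}
Define $\varphi_\nu(x)=q^{-1/2}\big(e_\nu(x+kh/q)\big)_{k=0}^{q-1}\in\CC^{rq}$. The functions $\varphi_\nu\in L^2(\TT^d;\CC^{rq})$ have the same inner products as the functions $e_\nu$, and
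\begin{equation}\label{covariance}
\varphi_{\nu+n}(x)=e^{2\pi in\cdot x}\varphi_\nu(x)\qquad\text{for }n\in L .
\end{equation}
For a finite set $F\subset\mathcal I$, let $V_F(x)$ be the matrix with columns $\varphi_\nu(x)$, $\nu\in F$. Call $F$ \emph{admissible} if its points lie in distinct $L$-orbits and it has at most $s'q$ points of each color. We claim that there is $\sigma>0$ such that
\begin{equation}\label{sigma}
V_F(x)^*V_F(x)\ge\sigma\bI\qquad\text{for all admissible }F\text{ and all }x\in\Omega .
\end{equation}
Columns of different colors are orthogonal, so we may consider one color. Up to a unimodular factor, the nonzero entries of the column indexed by $(n,j)$ are $q^{-1/2}e^{2\pi ik(h\cdot n)/q}$, where $k$ runs over the $N(x)$ residues with $x+kh/q\in\cS$. There are at most $N(x)$ such columns, and their residues $h\cdot n$ are distinct modulo $q$. By Chebotarev's theorem they are linearly independent. Up to the unimodular factors only finitely many matrices occur, and \eqref{sigma} follows.

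\emph{Step 3: admissible sets.} Let $R$ contain one point from each $L$-orbit in $\Lambda_0$, so that $\#R\le rq$. We claim that $R$ has a partition into sets $R_1,\ldots,R_M$, some possibly empty, such that each
\[
F_j=R\cup\bigcup_{\lambda\in R_j}Y_\lambda
\]
is a disjoint union and is admissible.

Say that distinct $\lambda,\lambda'\in R$ conflict if some $L$-orbit meets both $Y_\lambda$ and $Y_{\lambda'}$. In that case the orbit of $\lambda'$ has a point other than $\lambda$ within distance $2W$ of $\lambda$. So each $\lambda$ has at most $D-1$ conflicts, and $R$ splits into $D$ classes without conflicts. Put
\[
p=\Big\lfloor\frac{(s'-s)q}D\Big\rfloor\ge\frac{(s'-s)q}{2D}.
\]
Cut each class into pieces of size $p$ and at most one smaller piece. This gives at most $D+rq/p\le M$ pieces $R_j$. The points of a single $Y_\lambda$ lie in distinct orbits because $2W\le\ell$, and these orbits are disjoint from $\Lambda_0$. Finally, $F_j$ has at most $sq+pD\le s'q$ points of each color. This proves the claim.

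\emph{Step 4: rescaling.} To each $\lambda\in R$ we attach two \emph{cells}, $\{\lambda\}$ and $Y_\lambda$. Empty cells are omitted, and cells attached to different $\lambda$ are treated as different. Put $\beta_C=1-\theta$ for cells $C$ of the first kind and $\beta_C=\beta$ for cells of the second kind. For a family $Z=(Z_C)$ of positive definite $C\times C$ matrices, one for each cell, define
\begin{align*}
T_Z(x)&=\bI+\sum_CV_C(x)Z_CV_C(x)^*,\\
\Psi(Z)&=\int_{\TT^d}\log\det T_Z(x)\,dx-\sum_C\beta_C\log\det Z_C .
\end{align*}
We show that $\Psi$ attains its minimum. Let $\mathcal C_j$ consist of all cells of the first kind and the cells $Y_\lambda$ with $\lambda\in R_j$, and put $Z_j=\bigoplus_{C\in\mathcal C_j}Z_C$. For $x\in\Omega$, inequality \eqref{sigma} gives
\begin{align*}
\det T_Z(x)&\ge\det\big(\bI+V_{F_j}(x)Z_jV_{F_j}(x)^*\big)\\
&=\det\big(\bI+Z_j^{1/2}V_{F_j}(x)^*V_{F_j}(x)Z_j^{1/2}\big)\ge\prod_{C\in\mathcal C_j}\det(\bI+\sigma Z_C).
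\end{align*}
Outside $\Omega$ we have $\det T_Z\ge1$. Taking logarithms, averaging over $j\in[M]$ and integrating, we obtain
\[
\Psi(Z)\ge\sum_C\big(\beta'_C\log\det(\bI+\sigma Z_C)-\beta_C\log\det Z_C\big),
\]
where $\beta'_C=|\Omega|$ for cells of the first kind and $\beta'_C=|\Omega|/M$ for cells of the second kind. By \eqref{omega}, $\beta'_C>\beta_C>0$ in both cases. Hence $t\mapsto\beta'_C\log(1+\sigma t)-\beta_C\log t$ is bounded below on $(0,\infty)$ and tends to $+\infty$ at both ends. It follows that on each sublevel set of $\Psi$ the eigenvalues of all the $Z_C$ stay in a compact subset of $(0,\infty)$. So a minimizer $Z$ exists.

Write $T=T_Z$ for this minimizer. The functions $V_C$ are bounded, so we may differentiate under the integral sign. The vanishing of the derivative with respect to $Z_C$ reads
\[
\int_{\TT^d}V_C^*T^{-1}V_C\,dx=\beta_CZ_C^{-1}.
\]
Therefore the matrices $U_C(x)=T(x)^{-1/2}V_C(x)Z_C^{1/2}$ satisfy
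\begin{equation}\label{isotropic}
\int_{\TT^d}U_C^*U_C\,dx=\beta_C\bI,\qquad\sum_CU_C(x)U_C(x)^*=\bI-T(x)^{-1}\le\bI .
\end{equation}

\emph{Step 5: the exchange.} For $\lambda\in R$ and $n\in L$, let $u_{\lambda+n}=e^{2\pi in\cdot x}U_{\{\lambda\}}$, and let $w_{\lambda+n,y}$, $y\in Y_{\lambda+n}$, be the columns of $e^{2\pi in\cdot x}U_{Y_\lambda}$. Together these functions form a Bessel sequence with bound $1$ in $L^2(\TT^d;\CC^{rq})$. Indeed, Bessel's inequality for Fourier coefficients and \eqref{isotropic} give
\[
\sum_C\sum_{n\in L}\Big\Vert\int_{\TT^d}e^{-2\pi in\cdot x}U_C^*f\,dx\Big\Vert^2\le\sum_C\int_{\TT^d}\norm{U_C(x)^*f(x)}^2dx\le\norm f^2 .
\]
By \eqref{isotropic} they also satisfy conditions (a) and (b) of Theorem \ref{exchange}, with $I=\Lambda_0$. Join two distinct points of $\Lambda_0$ by an edge if their distance is at most $2W$, and let $X$ be the independent set given by that theorem.

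The set $\Lambda$ is a disjoint union of translated cells $C+n$, namely the singletons in $\Lambda_0\setminus X$ and the sets $Y_\lambda$ with $\lambda\in X$. The columns of the corresponding matrices $e^{2\pi in\cdot x}U_C$ form a Riesz sequence with lower bound $c$. Let $a=\{a_\nu\}_{\nu\in\Lambda}$ be finitely supported, and let $a_{C+n}$ denote its restriction to such a translated cell. By \eqref{covariance},
\[
T^{-1/2}\sum_{\nu\in\Lambda}a_\nu\varphi_\nu=\sum_{C+n}e^{2\pi in\cdot x}U_CZ_C^{-1/2}a_{C+n}.
\]
Since $T\ge\bI$, we conclude that
\[
\Big\Vert\sum_{\nu\in\Lambda}a_\nu e_\nu\Big\Vert^2\ge c\sum_{C+n}\big\Vert Z_C^{-1/2}a_{C+n}\big\Vert^2\ge\frac c{\max_C\norm{Z_C}}\sum_{\nu\in\Lambda}|a_\nu|^2 .
\]
There are only finitely many cells $C$, so this is a positive lower bound. The upper bound $1$ is automatic.
\end{proof}

\subsection{Choosing the local changes}

It remains to find periodic sets with the desired geometry, and changes that preserve it.

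\begin{proof}[Proof of Theorem \ref{B}]
Consider functions $\phi:\ZZ\to\RR$ such that
\begin{equation}\label{slope}
\alpha<\phi(k)-\phi(k-1)<|\cS|\qquad\text{for all }k\in\ZZ,
\end{equation}
and put $\Lambda(\phi)=\{k\in\ZZ:\lfloor\phi(k)\rfloor>\lfloor\phi(k-1)\rfloor\}$. The increments of $\phi$ lie in $(0,1)$, so $\Lambda(\phi)$ has exactly $\lfloor\phi(k+n)\rfloor-\lfloor\phi(k)\rfloor$ points in $(k,k+n]$. This number differs from $\phi(k+n)-\phi(k)$ by less than $1$. Hence every such $\Lambda(\phi)$ satisfies \eqref{balanced}.

Choose $\alpha<\alpha'<s<|\cS|$ and $W\in\NN$ with $1/W<\min\{\alpha'-\alpha,|\cS|-s\}$. Let $\ell$ be given by Theorem \ref{periodic} with $d=r=1$. Take a prime $q>\ell$ so large that $\alpha'\le p/q\le s$ for some integer $p$. Put $L=L(q,1)=q\ZZ$, $\phi_0(k)=pk/q$, and $\Lambda_0=\Lambda(\phi_0)$. Then $\Lambda_0$ is a union of $p\le sq$ residue classes modulo $q$.

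For $\lambda\in\Lambda_0$, let $t_\lambda\in[0,1)$ be such that $\phi_0(\lambda-1)+t_\lambda\in\ZZ$, and define
\[
\psi_\lambda(k)=t_\lambda\max\Big\{0,\ 1-\frac{|k-\lambda+1|}W\Big\}.
\]
The function $\phi_0+\psi_\lambda$ satisfies \eqref{slope} and takes an integer value at $\lambda-1$. Hence $\lambda\notin\Lambda(\phi_0+\psi_\lambda)$. If $|k-\lambda|>W$, then $\psi_\lambda(k)=\psi_\lambda(k-1)=0$. Since also $t_{\lambda+q}=t_\lambda$, the sets $Y_\lambda=\Lambda(\phi_0+\psi_\lambda)\setminus\Lambda_0$ satisfy condition (c) of Theorem \ref{periodic}.

Let $X$ be given by that theorem and put $\phi=\phi_0+\sum_{\lambda\in X}\psi_\lambda$. The intervals $[\lambda-W,\lambda+W]$, $\lambda\in X$, are disjoint, so $\phi$ satisfies \eqref{slope}. The set $\Lambda(\phi)$ agrees with $\Lambda(\phi_0+\psi_\lambda)$ on the interval around $\lambda$, and with $\Lambda_0$ outside all these intervals. Thus
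\[
\Lambda(\phi)\subset(\Lambda_0\setminus X)\cup\bigcup_{\lambda\in X}Y_\lambda ,
\]
and $E(\Lambda(\phi))$ is a Riesz sequence in $L^2(\cS)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Note that $m\ge2$. Fix $s$ with $1/m<s<|\cS|$ and put $W=1$. Let $\ell$ be large enough for Theorem \ref{periodic} with both $r=1$ and $r=m$. For a prime $q>\ell$ put $p=\lfloor sq\rfloor$ and $A=\ZZ\cap[q/m,p]$. Take $q$ so large that $\#A>(2\ell+1)^d$. A nonzero $n$ with $|n|_\infty\le\ell$ has a coordinate that is invertible modulo $q$, so it belongs to $L(q,h)$ for at most $(\#A)^{d-1}$ vectors $h\in A^d$. Hence we can fix $h\in A^d$ such that $L=L(q,h)$ satisfies condition (a).

(i) Take $r=1$ and
\[
\Lambda_0=\{n\in\ZZ^d:h\cdot n\bmod q\in\{0,\ldots,p-1\}\}.
\]
Every segment $n+\delta_j,\ldots,n+m\delta_j$ meets $\Lambda_0$. Indeed, the interval $(h\cdot n,\,h\cdot n+mh_j]$ contains a multiple of $q$. The first of the numbers $h\cdot n+kh_j$, $k\in[m]$, that reaches this multiple exceeds it by less than $h_j\le p$.

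Put $Y_\lambda=\{\lambda\pm\delta_j:j\in[d]\}\setminus\Lambda_0$, and let $X$ and $\Lambda$ be given by Theorem \ref{periodic}. No two points of $X$ are neighbors, so $\Lambda$ contains all $2d$ neighbors of each point of $X$. A segment of $m\ge2$ points that contains a point of $X$ also contains one of its neighbors. Hence every such segment still meets $\Lambda$.

(ii) Take $r=m$. Since $p\ge q/m$, we can color the residues modulo $q$ with $m$ colors, using each color at most $p$ times. Let $\Lambda_0$ consist of the pairs $(n,j)$ such that $h\cdot n$ has color $j$. Put $Y_{(n,j)}=\{(n,j')\}$, where $j'\equiv j+1\pmod m$. The set $\Lambda$ given by Theorem \ref{periodic} contains exactly one pair $(n,j)$ for each $n\in\ZZ^d$. So the sets $\Lambda_j=\{n:(n,j)\in\Lambda\}$, $j\in[m]$, form the required partition.
\end{proof}

We end with two questions that our arguments do not settle.

\textbf{Open problem 1.} Can the lower Riesz bound in Theorem \ref{B} be chosen to depend only on $\alpha$ and $|\cS|$? In our proof it depends on the prime $q$, and hence on the decay of the Fourier coefficients of $\mathbf 1_{\cS}$ through \eqref{tail}.

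\textbf{Open problem 2.} Can every Bessel sequence with bound $1$ and squared norms at least $\eps>1/r$ be partitioned into $r$ Riesz sequences? This holds for exponentials by Theorem \ref{C}, while the stronger statement about selectors is false by Theorem \ref{A}.

\end{document}
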